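\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\Pb}{\mathrm{Pr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathsf{B}}

\title{Hydras for the axiom of determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We define a computable hydra battle on finite linear orders. Its positions contain neither formulas nor truth values. Over Peano arithmetic, Hercules can win all of these battles if and only if ZF with the axiom of determinacy is 1-consistent. Other initial hydras give the same result for each finite number of Woodin cardinals, and for projective determinacy.
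\end{abstract}

\section{Introduction}

The hydra battle of L. Kirby and J. Paris \cite{KP} always ends, and Peano arithmetic PA cannot prove this. W. Buchholz \cite{Bu} found such a battle for iterated inductive definitions. T. Arai \cite{A1} carried the idea into a set theory with an uncountable regular ordinal. His hydras contain formulas of set theory, and their moves depend on the ordinals which these formulas define, so that the battle is no longer computable.

Here we give a computable battle for $\mathrm{ZF}+\mathrm{AD}$, where AD is the axiom of determinacy. A hydra is a finite row of heads with some marks on them. It grows by demanding heads, typically copies of those it has. Hercules decides where in the row they go, and he cuts off the last head in each round.

For $1\le m\le\omega$ let $T_m$ be ZFC with the axiom `there are at least $m$ Woodin cardinals'. The battles $G_{m,n}$, $n\ge4$, are given in Definition \ref{df:battle}. At each turn the player has a finite, computable list of options. We say that \emph{Hercules wins} if, for some $N$, he can force the hydra to be empty within $N$ rounds. Thus
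\[
(\mathrm H)_m:\qquad \text{Hercules wins $G_{m,n}$ for every $n\ge 4$}
\]
is a $\Pi^0_2$-sentence. A theory is \emph{1-consistent} if its $\Sigma^0_1$-theorems are true.

\begin{theorem}\label{th:main}
Let $1\le m\le\omega$.
\begin{enumerate}
\item For each $n\ge 4$, $T_m$ proves that Hercules wins $G_{m,n}$.
\item $\mathrm{PA}$ proves, uniformly in $m$, that $(\mathrm H)_m$ is equivalent to the 1-consistency of $T_m$.
\item If $T_m$ is consistent, then it does not prove $(\mathrm H)_m$.
\end{enumerate}
\end{theorem}

By theorems of Woodin, $\mathrm{ZF}+\mathrm{AD}$ and $T_\omega$ have the same arithmetical consequences \cite{KW,St}. So do $\mathrm{ZFC}+\mathrm{PD}$, with projective determinacy as a schema, and $\bigcup_{m<\omega}T_m$ \cite{MS,MSW}. The translations of proofs are verifiable in PA. Hence we obtain the following.

\begin{corollary}
Over $\mathrm{PA}$, the sentence $(\mathrm H)_\omega$ is equivalent to the 1-consistency of $\mathrm{ZF}+\mathrm{AD}$, and the sentence `$(\mathrm H)_m$ for all finite $m$' is equivalent to the 1-consistency of $\mathrm{ZFC}+\mathrm{PD}$.
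\end{corollary}

Among earlier results, Arai \cite{A2} has hydra games for recursively Mahlo operations. Ordinal analysis has advanced through parameter free $\Pi^1_2$-comprehension \cite{Ra} to $\Pi_N$-Collection \cite{A3}; see also \cite{To}. H. Friedman \cite{Fr} proved that certain statements on finite functions require subtle cardinals, and he has announced statements at the level of huge cardinals. We know of no earlier hydra battle, or consistency proof in the style of Gentzen, for Woodin cardinals.

Our result is weaker in form than that of Kirby and Paris. Hercules has a winning strategy, but we do not claim that all of his strategies win, and we do not obtain a linearly ordered notation system.

The proof runs as follows. Hercules wins by taking ordinals for heads. For the converse, suppose that $T_m$ proves a false $\Sigma^0_1$-sentence. The hydra walks up a proof figure obtained from this proof. At a cut it guesses that the universal alternative holds, and it stores its position so that it can return there if a counterexample appears. Some axioms say that a copy satisfies the same formula as its original. At such an axiom the hydra copies its stored positions as well. It can then meet a counterexample to the copied formula from a copied position. For this reason Hercules never has to preserve the truth of a formula. Labels on the heads ensure that the hydra never needs its last head.

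Several ingredients are borrowed. The relations $\prec_k$ and their recursive definition are variants of T. Carlson's patterns of resemblance \cite{Ca}, which he proposed to extend to large cardinals. Reflection of finite configurations also proves termination in \cite{Hu}. Building sets from recursions on tuples in a linear order goes back to Takeuti, and is used in \cite{Fr,KK,A1}. Backtracking at cuts is as in \cite{Ac,Co}, and the copying of stored positions is a finite counterpart of the collapsing of derivations in \cite{Ra}. Woodin cardinals are applied to types in \cite{MS}, and extenders are recovered from Boolean homomorphisms in \cite{Wi}.

The battle is defined in section \ref{s:hydra}, and the strategy of Hercules in section \ref{s:ord}. Section \ref{s:U} interprets $T_m$ in a theory $U_m$ of marked linear orders. Section \ref{s:fig} turns proofs in $U_m$ into proof figures with ranks, and section \ref{s:red} gives the strategy of the hydra.

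\section{Hydras}\label{s:hydra}

Fix $n\ge4$.

\begin{definition}
A \emph{hydra} is a finite linear order, whose elements are called \emph{heads}, with finitely many \emph{marks} of the following kinds.
\begin{enumerate}
\item $x\prec_k y$, where $x<y$ and $1\le k\le n$. We write $\prec$ for $\prec_1$, and $x\preceq y$ for `$x\prec y$ or $x=y$'.
\item $z:\ell$, read `$z$ has the \emph{label} $\ell$'. Here $\ell$ is either $\infty$ or an $n$-tuple whose entries are natural numbers or heads below $z$. Numbers count as smaller than all heads. Tuples are ordered lexicographically and are smaller than $\infty$. Shorter tuples are padded with zeros.
\item $\Tw(s,\mu,f)$, a \emph{twin}. Here $f$ is a set of pairs of heads below $s$, and $\mu$ is a head below $s$ or the number $0$.
\item `$x$ is red' and `$x$ is blue'.
\item $\Cr(\kappa,\delta,p,s)$, where $\kappa<\delta<p<s$.
\item $\Pb(e,Q,g)$, a \emph{probe}. Here $e=(\kappa,\lambda,p,s)$ with $\kappa<\lambda<p<s$, the set $Q$ consists of heads below $s$, and $g$ is a partial function from heads below $\lambda$ to heads below $\kappa$.
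\end{enumerate}
The marks obey the following \emph{laws}. Each $\prec_k$ is transitive, and ${\prec_{k+1}}\subseteq{\prec_k}$. If $x\prec z$ and $x<y<z$, then $x\prec y$. No head has two labels.

A \emph{copy} of a set $F$ of heads is a strictly increasing map $\pi$ from $F$ to the heads which sends every mark with all its heads in $F$ to a mark.
\end{definition}

\begin{definition}[Moves]
In a move the hydra names the data on the left of $\Rightarrow$, and Hercules must supply what is on the right.
\begin{description}
\item[(M1)] $z:\ell$, and a tuple $\ell'<\ell$ with entries below $z$ $\Rightarrow$ a new head $z'$ immediately below $z$, with $z'\prec z$ and $z':\ell'$.
\item[(M2)] $x\prec_k y$, and a set $F$ below $y$ $\Rightarrow$ a copy $\pi$ of $F$ with values below $x$, which is the identity below $x$, such that $z\prec_j y$ implies $\pi z\prec_j x$ for $z\in F$ and $j<k$.
\item[(M3)] $\Tw(s,\mu,f)$, and a set $F\supseteq\dom(f)$ below $s$ $\Rightarrow$ a copy $\pi\supseteq f$ of $F$ with values below $s$, which is the identity below $\mu$, such that $z\prec s$ implies $\pi z\prec s$ for $z\in F$.
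\item[(M4)] $\mu<p\prec s$ $\Rightarrow$ heads $\alpha<\beta<p$ with $\Tw(s,\mu,\{(\beta,\alpha),(p,p)\})$.
\item[(M5)] $u<\eta$ with $\eta$ blue $\Rightarrow$ a red head strictly between $u$ and $\eta$.
\item[(M6)] $u<\delta<p<s$ with $\delta$ red $\Rightarrow$ a head $\kappa>u$ with $\Cr(\kappa,\delta,p,s)$.
\end{description}
In the remaining moves $e=(\kappa,\lambda,p,s)$.
\begin{description}
\item[(M7)] $\Cr(\kappa,\delta,p,s)$ and $\kappa<\lambda<\delta$, a set $Q$ below $s$, and a set $D$ below $\lambda$ $\Rightarrow$ a probe $\Pb(e,Q,g)$ such that $\dom(g)=D$ and $g$ is the identity below $\kappa$.
\item[(M8)] $\Pb(e,Q,g)$ and $\Pb(e,Q',g')$, and sets $R\subseteq Q\cap Q'$ and $D\subseteq\dom(g)\cap\dom(g')$ $\Rightarrow$ the two marks
\[
\Tw\bigl(s,0,(g{\restriction}D)\cup\{(p,p)\}\bigr),\qquad
\Tw\bigl(s,0,\id_R\cup\{(g(a),g'(a)):a\in D\}\bigr).
\]
\item[(M9)] $\Pb(e,Q,g)$ and $z<g(a)$ $\Rightarrow$ heads $a',z'$ with the two marks
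\[
\Pb\bigl(e,Q,g\cup\{(a',z')\}\bigr),\qquad
\Tw\bigl(s,0,\id_{Q\cup\ran(g)}\cup\{(z,z')\}\bigr).
\]
\end{description}
Hercules chooses the places of the demanded heads, and except in (M1) he may use old heads for them. He adds the demanded marks and those required by the laws, and nothing else. If he cannot produce a hydra in this way, he loses.
\end{definition}

One should think of $\prec_k$ as $\Sigma_k$-elementarity, of a twin as two tuples with the same type, and of red heads as Woodin cardinals. The mark $\Cr$ selects a critical point. A probe sends finitely many generators of an extender to a typical point of the corresponding measure.

\begin{definition}\label{df:battle}
For finite $m$ the \emph{initial hydra} has heads
\[
o<\delta_1<\dots<\delta_m<\Lambda<\tau<w
\]
with the $\delta_i$ red. For $m=\omega$ the $\delta_i$ are replaced by one blue head $\eta$. The other marks are $\Lambda\prec_n\tau\prec w$, $\tau:\infty$, $w:\infty$, and those required by the laws.

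Let $\Phi_0(x)=x+1$ and $\Phi_{k+1}(x)=\Phi_k^{x+1}(x)$. The battle $G_{m,n}$ starts from the initial hydra. In round $t=1,2,\dots$ the hydra makes at most $\Phi_n(n+t)$ moves, naming only numbers $\le\Phi_n(n+t)$ in (M1), and Hercules answers each move in turn. Then he removes the largest head and the marks that mention it.
\end{definition}

\section{Ordinals for Woodin cardinals}\label{s:ord}

In this section we fix $n$ and work in $T_m$. Recall \cite[Chapter 34]{Je} that $\delta$ is Woodin if for each $Y\subseteq V_\delta$ there are arbitrarily large $\kappa<\delta$ with the following property: for each $\gamma<\delta$ there is an elementary $j:V\to M$, with $M$ transitive and critical point $\kappa$, such that
\[
j(\kappa)>\gamma,\qquad V_\gamma\subseteq M,\qquad j(Y)\cap V_\gamma=Y\cap V_\gamma .
\]

Colour the first $m$ Woodin cardinals red, and let $\eta$ be their supremum. If $m=\omega$, colour $\eta$ blue. Fix a well-ordering of $V_\eta$.

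We regard marks as atomic formulas in a countable relational language. There is one symbol for each kind of mark, each choice of lengths for lists enumerating its finite sets, and each placement of numbers in it. Let $\R_s$ be the structure on the ordinal $s$ with $<$, the marks among ordinals below $s$, and the predicate $\{z:z\prec s\}$. Let $\R_s^+$ be its expansion by one relation for each complete type of a finite tuple, namely the set of realizations of that type. The language of $\R_s^+$ has size at most $2^{\aleph_0}$.

\begin{definition}
The remaining marks on ordinals are defined by recursion on the largest ordinal in the mark. At each stage they are defined in the following order.
\begin{enumerate}
\item For $k=1,\dots,n$: $x\prec_k y$ iff $x<y$ is an uncountable strong limit cardinal and every finite $F\subseteq y$ has a copy as in (M2).
\item The label of $z$ is the least tuple $\ell$ with entries below $z$ for which $\{z'\prec z: z'\text{ has label }\ell\}$ is empty or bounded below $z$. If there is no such tuple, the label is $\infty$.
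\item $\Tw(s,\mu,f)$ iff every finite $F$ with $\dom(f)\subseteq F\subseteq s$ has a copy as in (M3).
\item An extender \emph{fits} $e=(\kappa,\lambda,p,s)$ if its ultrapower embedding $j$ has critical point $\kappa$, satisfies $j(\kappa)\ge\lambda$, and
\begin{equation}\label{eq:fit}
j(Z\cap\kappa^r)\cap\lambda^r=Z\cap\lambda^r
\end{equation}
for all $r$ and all $Z\subseteq s^r$ definable over $\R_s$ from $p$. Let $j_e$ be the embedding given by the least extender in $V_\eta$ which fits $e$, if there is one. Then $\Cr(\kappa,\delta,p,s)$ iff $j_e$ exists for every $\lambda$ with $\kappa<\lambda<\delta$.
\item Let $\bar a\in\lambda^r$ enumerate $\dom(g)$. Then $\Pb(e,Q,g)$ iff $j_e$ exists and
\begin{equation}\label{eq:probe}
g(\bar a)\in Z\iff\bar a\in j_e(Z\cap\kappa^r)
\end{equation}
for all $Z\subseteq s^r$ definable over $\R_s^+$ from $Q\cup\{p\}$.
\end{enumerate}
\end{definition}

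The laws hold. For the transitivity of $\prec_k$, compose two copies; the other laws are immediate.

\begin{lemma}\label{l:club}
There is a club class $C$ of ordinals with label $\infty$ such that $x\prec_n y$ for all $x<y$ in $C$.
\end{lemma}

\begin{proof}
For $k\le n$ define $x\prec_k\mathrm{Ord}$ as above, with the class of ordinals in place of $y$. By the reflection theorem there are club many uncountable strong limit cardinals $y$ such that
\[
z\prec_k y\iff z\prec_k\mathrm{Ord}\qquad(z<y,\ k\le n).
\]
Over a given finite set there are only countably many finite configurations of marks and of the predicates $z\prec_k\mathrm{Ord}$. So club many of these $y$ contain a realization of each configuration over a finite subset of $y$ which is realized at all. Such $y$ satisfy $y\prec_n\mathrm{Ord}$. They form a club on which $<$ and $\prec_n$ agree.

Let $C_1=\{z:z\prec\mathrm{Ord}\}$. For $z\in C_1$ we have $z'\prec z$ iff $z'\in C_1\cap z$. We show by induction on tuples $\ell$ that unboundedly many $z\in C_1$ have label $\ell$. Call $z\in C_1$ \emph{$\ell$-closed} if each $\ell'<\ell$ with entries below $z$ is the label of unboundedly many elements of $C_1\cap z$. By the induction hypothesis club many ordinals are $\ell$-closed. Let $u$ exceed the entries of $\ell$, and let $z$ be the least $\ell$-closed ordinal above $u$. Every element of $C_1$ with label $\ell$ is $\ell$-closed, so none lies between $u$ and $z$. Hence $z$ has label $\ell$. It follows that club many ordinals have label $\infty$.
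\end{proof}

\begin{lemma}\label{l:answer}
Every move on ordinals has an answer in the ordinals.
\end{lemma}

\begin{proof}
This holds by definition for (M1)--(M3) and (M5). The existence of a copy of a given finite set is expressed by an existential formula. Therefore
\begin{equation}\label{eq:type}
\text{if $\bar a,\bar b$ have the same type over $\mu$ in $\R_s$, then }\Tw(s,\mu,\{(a_i,b_i)\}_i).
\end{equation}

(M4). There are at most $2^{|\mu|+\aleph_0}<p$ types over $\mu\cup\{p\}$. So two ordinals below $p$ have the same type, and (\ref{eq:type}) applies.

(M6). Apply the Woodin property to
\[
Y=\{(\psi,\bar a):\bar a\in\delta^{<\omega},\ \R_s\models\psi(\bar a,p)\}
\]
to get $\kappa>u$. Given $\lambda$, take $j$ for $\gamma=\lambda+\omega$. The derived $(\kappa,\lambda)$-extender lies in $V_\delta$ and fits $e$.

(M7). Let $\bar a$ enumerate $D$. The ultrafilter $\{Z\subseteq\kappa^r:\bar a\in j_e(Z)\}$ is $\kappa$-complete, and $2^{\aleph_0}<\kappa$. It contains $\{\bar x:x_i=a_i\}$ whenever $a_i<\kappa$. Choose $g(\bar a)$ in these sets and in all the sets $Z\cap\kappa^r$ from (\ref{eq:probe}) that belong to the ultrafilter.

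(M8). Let $\bar a$ enumerate $D$. By (\ref{eq:fit}) and (\ref{eq:probe}), $\bar a$ and $g(\bar a)$ have the same type over $\{p\}$ in $\R_s$. By (\ref{eq:probe}), $g(\bar a)$ and $g'(\bar a)$ have the same type over $R$. Apply (\ref{eq:type}).

(M9). Let $\bar a$ enumerate $\dom(g)$, with $a=a_i$, and let $\bar q$ enumerate $Q$. Let $h(\bar x)$ be the least $y$ such that $(y,\bar x,\bar q)$ has the type of $(z,g(\bar a),\bar q)$ in $\R_s$, or $0$ if there is none. This function is definable over $\R_s^+$ from $Q$. Put $z'=h(g(\bar a))\le z$. The required twin is given by (\ref{eq:type}).

Let $Z_0=\{\bar x:h(\bar x)<x_i\}$. As $g(\bar a)\in Z_0$, we may put $a'=j_e(h{\restriction}(Z_0\cap\kappa^r))(\bar a)<a$. For $Z\subseteq s^{r+1}$ definable over $\R_s^+$ from $Q\cup\{p\}$, apply (\ref{eq:probe}) to $\{\bar x\in Z_0:(\bar x,h(\bar x))\in Z\}$. This gives
\[
(g(\bar a),z')\in Z\iff(\bar a,a')\in j_e(Z\cap\kappa^{r+1}).
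\]
In particular $z'=g(a')$ if $a'\in\dom(g)$. So $g\cup\{(a',z')\}$ is a function and yields the required probe.
\end{proof}

By Lemma \ref{l:club} the initial hydra can be identified with a finite set of ordinals of which all its marks are true. By Lemma \ref{l:answer} Hercules can maintain such an identification. Every demanded head lies below an old head, so the largest ordinal decreases in each round. Thus all plays according to this strategy end with the empty hydra, and K\"onig's lemma bounds their length.

This proves Theorem \ref{th:main}.1. The $T_m$-proofs are primitive recursive in $m$ and $n$, and their conclusions are $\Sigma^0_1$. So PA proves that the 1-consistency of $T_m$ implies $(\mathrm H)_m$.

\section{The theory $U_m$}\label{s:U}

Once the sizes of its finite sets are fixed, a move can be expressed by sentences $\forall\bar x(\theta\to\exists\bar y\,\theta')$, where $\theta,\theta'$ are conjunctions of equations, inequalities and marks. For a copy, $\theta$ lists some inequalities and marks of the elements of $F$, and $\theta'$ asserts the corresponding ones of their images. An element is kept fixed when $\theta$ says that it is below $x$ in (M2), below $\mu$ in (M3), or below $\kappa$ in (M7). We call these the \emph{sentences of the move}.

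The language of $U_m$ has $<$, the marks other than labels, with $\prec_k$ for all $k\ge1$, a ternary relation $J$, and a binary relation $\eps$. It has constants for the heads of the initial hydra other than $w$. A formula is \emph{bounded} if it has no constants and all its quantifiers have the form $\exists y<x$. We let $\exists y\le x\,\chi(y)$ abbreviate $\chi(x)\lor\exists y<x\,\chi(y)$, and write $\psi^a$ for the restriction of $\psi$ to the elements below $a$. Let $\psi_i(x,b)$, $i<\omega$, list the formulas without constants in the free variables $x,b$.

\begin{definition}
The axioms of $U_m$ are as follows. In (U2) and (U3) the arguments of bounded formulas range over the elements $\le\Lambda$.
\begin{description}
\item[(U1)] The order is linear, each mark implies the inequalities required of it, and the laws for $\prec_k$ hold. The constants have the order and colours of the initial hydra, and $\Lambda\prec_k\tau$ for all $k$. The sentences of (M2)--(M9) in this language hold.
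\item[(U2)] The least element principle holds for bounded formulas.

$J(u,v,c)$ holds iff $(u,v)$ is the first pair in G\"odel's order such that $u,v\le c$ and $\lnot\exists c'<c\,J(u,v,c')$. We then write $c=\langle u,v\rangle$.

If $x\eps c$, then $x<c$. If $c=\langle i,\langle a,b\rangle\rangle$ and $b<a$, where $i$ denotes the $i$-th element of the order, then
\[
x\eps c\iff x<a\land\psi_i^a(x,b).
\]
\item[(U3)] For bounded $\psi$ and $k\ge1$:
\begin{enumerate}
\item[(a)] If $\bar u<x\prec_{k+1}\Lambda$, $\bar v<\Lambda$, $v_0\prec_k\Lambda$ and $\psi(\bar u,\bar v)$, then there are $\bar v'<x$ with $v_0'\prec_k x$ and $\psi(\bar u,\bar v')$. Here $v_0$ is the first entry of $\bar v$.
\item[(b)] If $\Tw(s,\mu,\{(a_i,b_i)\}_i)$, where $s=\tau$ or $s\prec_2\tau$, and if $\bar u<\mu$, then $\psi(\bar u,\bar a)\to\psi(\bar u,\bar b)$.
\end{enumerate}
\end{description}
\end{definition}

\begin{proposition}\label{p:int}
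$U_m$ interprets $T_m$, with the elements below $\Lambda$ as the ordinals.
\end{proposition}

The proof occupies the rest of this section. We argue in $U_m$, and `definable' refers to the structure on the elements below $\Lambda$, with parameters. Every nonempty definable class has a least element, since its definition becomes bounded with the argument $\Lambda$.

\subsection{Sets of ordinals}

\begin{lemma}\label{l:el}
For each $k$, the elements $x\prec_{k+1}\Lambda$ are unbounded below $\Lambda$, and each of them determines a $\Sigma_k$-elementary initial segment.
\end{lemma}

\begin{proof}
Given $u<\Lambda$, apply (M2) to $\Lambda\prec_{k+2}\tau$ and $F=\{u,\Lambda\}$. This gives $u<\pi\Lambda\prec_{k+1}\Lambda$.

Elementarity is proved by induction on $k$, where $\Sigma_0$ means quantifier free. Let $k\ge1$, let $\chi$ be $\Pi_{k-1}$, and assume $\chi^\Lambda(\bar u,\bar v)$ with $\bar u<x$. Choose $v_0\prec_k\Lambda$ above $\bar u,\bar v$. Then $\chi^{v_0}(\bar u,\bar v)$. By (U3a) there are $\bar v'$ and $v_0'\prec_k x$ with $\bar u,\bar v'<v_0'$ and $\chi^{v_0'}(\bar u,\bar v')$. By transitivity $v_0'\prec_k\Lambda$, so $\chi^\Lambda(\bar u,\bar v')$. This is the Tarski--Vaught criterion.
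\end{proof}

The pair $(c,c)$ is not enumerated by $J$ before stage $c$. So each $c$ codes the least pair not coded earlier, and $J$ enumerates an initial segment of G\"odel's order. Suppose that a pair $u,v<\Lambda$ has no code below $\Lambda$. Take $x\prec_2\Lambda$ above $u,v$. The pair coded by $x$ precedes $(u,v)$, so its entries are below $x$. By Lemma \ref{l:el} it has a code below $x$, which is absurd. Thus $\langle\cdot,\cdot\rangle$ is G\"odel's pairing bijection on $\Lambda$. We use it to code relations by sets.

For $c<\Lambda$ put $S_c=\{x:x\eps c\}$, and call $c$ a \emph{code} of $S_c$. By (U2) and Lemma \ref{l:el}, every definable class that is bounded below $\Lambda$ has arbitrarily large codes.

The theory SO of P. Koepke and M. Koerwien \cite{KK} has a sort of ordinals and a sort of sets of ordinals. Its axioms are well-ordering, infinity, extensionality, existence of initial segments, boundedness of sets, G\"odel pairing, separation, replacement and power set. The last says that for each set $a$ there is a set $b$ such that each nonempty subset of $a$ equals $\{x:\langle x,c\rangle\in b\}$ for exactly one $c$. They prove that SO interprets ZFC, and that the ordinals and sets of ordinals of the resulting universe are the given ones.

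\begin{lemma}
The elements below $\Lambda$ and the sets $S_c$ satisfy $\mathrm{SO}$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:el} there are limit elements, and a definable function is bounded on each bounded set. With the preceding remarks this gives all the axioms except power set.

Fix $\mu<\Lambda$. Call $c$ \emph{new} if $S_c\subseteq\mu$ and $c$ is the least code of $S_c$. If the new codes are bounded, then $\{\langle x,c\rangle:c\text{ new},\ x\eps c\}$ is as required. Otherwise transfinite recursion, which needs no power set, gives a definable increasing enumeration $c(\gamma)$, $\gamma<\Lambda$, of the new codes. Apply (M4) to $\mu+1<\Lambda\prec\tau$ to obtain $\alpha<\beta$. The statement $x\eps c(\beta)$ is bounded in the arguments $x,\mu,\beta,\Lambda$. So (U3b), applied to it and to its negation, gives $S_{c(\alpha)}=S_{c(\beta)}$. This is a contradiction.
\end{proof}

Let $W$ be the resulting universe of ZFC.

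\subsection{Extenders}

By (M5) in the case $m=\omega$, Proposition \ref{p:int} follows from the next lemma.

\begin{lemma}
Every red $\delta$ with $o<\delta<\Lambda$ is Woodin in $W$.
\end{lemma}

\begin{proof}
By (M6), $\delta$ is a limit ordinal. Let $X$ be a set of ordinals in $W$. Choose a code $p>\delta$ of $X$. Choose $s\prec_2\Lambda$ above $p$ such that all subsets of $\delta^r$, $r\le3$, have codes below $s$. By (M6) there are arbitrarily large $\kappa<\delta$ with $\Cr(\kappa,\delta,p,s)$. We consider probes for $e=(\kappa,\lambda,p,s)$, where $\kappa<\lambda<\delta$. As $s\prec_2\tau$, (M8) and (U3b) give
\begin{equation}\label{eq:g}
\psi(\bar a,p)\iff\psi(g(\bar a),p)
\end{equation}
for bounded $\psi$ and $\bar a$ from $\dom(g)$.

Suppose $a<\delta$ is the only solution of a bounded formula $\psi(a,\bar u,p)$ with $\bar u<\kappa$. For large $\lambda$, (M7) gives a probe which is defined on $a$ and fixes $\bar u$. Then $a=g(a)<\kappa$ by (\ref{eq:g}). Hence $\kappa$ is closed under successor, and $\delta>\omega$. Likewise, if $X$ codes a function from some $\beta<\kappa$ to $\delta$, its values are below $\kappa$. As $X$ was arbitrary, $\delta$ is regular.

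Now take $\kappa>\omega$, and fix $\lambda$ closed under pairing. For $Z\subseteq\kappa^r$ and $\bar a\in\lambda^r$, where $r\le3$, take a probe $\Pb(e,Q,g)$ such that $Q$ contains a code of $Z$ and $g$ is defined on $\bar a$. Put
\[
\bar a\in Z^*\iff g(\bar a)\in Z.
\]
This does not depend on the choices. Given two probes and two codes, compare each with a third probe containing both codes, using (M8) and (U3b). Probes of a fixed size suffice, so the operation $*$ is definable and belongs to $W$. It has the following properties.
\begin{enumerate}
\item[(i)] It commutes with Boolean operations, and with permuting, identifying and adding variables.
\item[(ii)] $(Z\cap\kappa^r)^*=Z\cap\lambda^r$ if $Z$ is defined by a bounded formula from $p$.
\item[(iii)] $\beta\in\{\beta\}^*$ for $\beta<\kappa$.
\item[(iv)] If $f:\kappa\to\kappa$ and $a\in\{x:f(x)<x\}^*$, then $(a,a')\in f^*$ for some $a'$.
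\end{enumerate}
For (i), use one probe for all the sets involved. Property (ii) is (\ref{eq:g}), and (iii) follows from (M7). For (iv), take a probe defined on $a$ that contains codes of $f$ and of $\{x:f(x)<x\}$. Apply (M9) to $z=f(g(a))<g(a)$. By (U3b) the twin gives $z'=f(g(a))$, so the extended probe shows $(a,a')\in f^*$.

Work in $W$. For $a<\lambda$, the set $E_a=\{Z\subseteq\kappa:a\in Z^*\}$ is an ultrafilter. Suppose $h:\kappa\to\kappa$ and $(a,a')\in h^*$. By (i), $h$ projects $E_a$ to $E_{a'}$, it is unique modulo $E_a$, and such maps compose. By (i) and (ii), the two projections of the pairing are such maps from $\langle a_0,a_1\rangle$ to $a_0$ and to $a_1$. So the ultrapowers by the $E_a$ form a directed system. Let $j:W\to M$ be the elementary embedding into its limit, and let $\iota a\in M$ be represented by the identity in the ultrapower by $E_a$. Every element of $M$ has the form $j(f)(\iota a)$, and by (i)
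\[
\iota\bar a\in j(Z)\iff\bar a\in Z^*\qquad(Z\subseteq\kappa^r,\ r\le2).
\]

By (ii), $\iota$ is increasing. An ordinal of $M$ below $\iota a_0$ can be written as $j(f)(\iota a)$ with $a\ge a_0$ and $f:\kappa\to\kappa$. By (iv) it equals $\iota a'$ for some $a'$. Thus the range of $\iota$ is an initial segment. Taking the well-founded part of $M$ to be transitive, we have $\iota a=a$. So $j(\kappa)\ge\lambda$, and by (iii) the critical point is $\kappa$. Hence $E_\kappa$ is nonprincipal and $\kappa$-complete. The regular cardinal $\delta$ is therefore a limit of measurable cardinals, and is inaccessible.

Finally let $Y\subseteq V_\delta$. Take a bijection $b:\delta\to V_\delta$ which lists sets in order of rank. Carry out the above with $X$ coding $\{(x,y):b(x)\in b(y)\}$ and $b^{-1}[Y]$. Choose for $\lambda$ a cardinal of uncountable cofinality with $b[\lambda]=V_\lambda$. By (ii) and induction, $j(b)(a)=b(a)$ for $a<\lambda$. So $V_\lambda$ lies in the well-founded part of $M$, and $j(Y)\cap V_\lambda=Y\cap V_\lambda$.

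Suppose $\langle j(f_i)(a_i):i<\omega\rangle$ were a descending sequence in $M$. Then $\langle a_i:i<\omega\rangle\in V_\lambda\subseteq M$, so $M$ could form this descending sequence from $j(\langle f_i:i<\omega\rangle)$. This contradicts foundation in $M$. Hence $M$ is well-founded. Since $\kappa$, and then $\lambda$, can be taken arbitrarily large below $\delta$, the cardinal $\delta$ is Woodin.
\end{proof}

\section{Finite proof figures}\label{s:fig}

From now on we work in PA and assume that $T_m$ proves $\exists y\,\varphi(y)$, where $\varphi$ is a bounded arithmetical formula and every $\varphi(j)$ is false. We shall find an $n$ such that Hercules does not win $G_{m,n}$.

The interpretation in section \ref{s:U} translates proofs primitive recursively. So there is a finite $U'\subseteq U_m$ which proves the following: $\exists y\,\varphi(y)$ holds in $W$; the natural numbers of $W$ satisfy Robinson's arithmetic; and they form an initial segment of the order, with its least element and its successor operation. Let $N(x)$ say that $x$ is a natural number of $W$ satisfying $\varphi$, and let $S(x,y)$ say that $y$ is the successor of $x$. These are bounded formulas, with $\Lambda$ as a further argument.

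\subsection{A coherent theory}

A sentence is \emph{coherent} if it has the form $\forall\bar x(\theta\to\bigvee_i\exists\bar y_i\,\theta_i)$ with $\theta,\theta_i$ conjunctions of atoms. The empty disjunction is $\bot$. We interpret $U'$ in a finite coherent theory.

Choose a finite list of recursive definitions
\begin{equation}\label{eq:rec}
P_i(\bar u,c)\leftrightarrow\xi_i(\bar u,c)\qquad(i=1,2,\dots).
\end{equation}
Here $\xi_i$ is built by $\lnot,\lor$ and bounded $\exists$ from equations, inequalities, marks, the $P_j$ with $j<i$, and \emph{guarded atoms} $c'<c\land P_i(\bar v,c')$. The list consists of the following.
\begin{enumerate}
\item The definition of $J$.
\item A definition of $x\eps c$ as the disjunction of the finitely many clauses for $\eps$ in $U'$. In these clauses the second argument of $\eps$ is below $a\le c$, so it can be guarded.
\item Explicit definitions of $N$, of $S$, and of the bounded formulas in the instances of (U3) in $U'$.
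\item For each $\chi$ whose least element principle is in $U'$, the definition
\[
P(\bar u,c)\leftrightarrow\chi(\bar u,c)\land\lnot\exists c'<c\,P(\bar u,c').
\]
\end{enumerate}
In the last item, every solution of $\chi$ has a solution of $P$ at or below it. So a solution of $P$ is the least solution of $\chi$. Hence (\ref{eq:rec}) implies all the axioms (U2) in $U'$, without any use of induction.

Introduce a symbol $\top$, and symbols $\chi^+,\chi^-$ for each occurrence of a subformula $\chi$ in some $\xi_i$. They stand for $\chi$ and $\lnot\chi$. Their arguments are $\bar u,c$ and the variables bound above the occurrence. Each symbol $\nu(\bar x)$ has finitely many \emph{objections} $(\theta,\nu')$, given by the table below; a blank $\theta$ is true, and $\top$ has no objection. The intention is that $\nu(\bar x)$ holds iff no instance of an objection has both $\theta$ and $\nu'$ true.
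\[
\begin{array}{l|l|l}
\nu&\theta&\nu'\\\hline
\chi^+&&\chi^-\\
\chi^-\text{ for an equation, inequality or mark }\chi&\chi&\top\\
(\lnot\chi)^-&&\chi^-\\
(\chi_0\lor\chi_1)^-&&\chi_0^+\text{ or }\chi_1^+\\
(\exists y<x\,\chi)^-&y<x&\chi^+\\
P_j(\bar v,c')^-\text{ with }j<i&&\xi_j^+(\bar v,c')\\
(c'<c\land P_i(\bar v,c'))^-&c'<c&\xi_i^+(\bar v,c')
\end{array}
\]
Number the symbols injectively, with subformulas first and $\chi^-$ before $\chi^+$. If $\nu$ comes from $\xi_i$, identify $\nu(\bar x)$ with the label $(0,i,c,\#\nu,\bar x)$. Identify $\top$ with $(0,\dots,0)$. The label determines $\nu$ and $\bar x$. When $\theta$ holds, the label of $\nu'$ is smaller than that of $\nu$, and each head in it is at most some head in the label of $\nu$.

\begin{definition}
The theory $\B$ has the constants of $U_m$, symbols for marks including labels, and a unary predicate $A$. Its axioms are as follows.
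\begin{description}
\item[(B1)] The equality axioms, the axioms (U1), the atom $\tau:\infty$, the axioms saying that the heads in the label of $z$ are below $z$, and the sentences of (M1) and (M2).
\item[(B2)] For each $\nu$, with the disjunction taken over its objections,
\[
z\prec\tau\land z:\nu(\bar x)\ \to\ A(z)\lor\bigvee\exists y\,z'\,\bigl(\theta\land z'\prec z\land z':\nu'\land A(z')\bigr).
\]
The variable $y$ is present only in the case of a quantifier.
\item[(B3)] For each objection $(\theta,\nu')$ to $\nu$,
\[
z:\nu(\bar x)\land\theta\land z':\nu'\land z'<z\land A(z)\land A(z')\ \to\ \bot .
\]
\item[(B4)] The sentences of (M2) with $y=\Lambda$ and $k\ge2$, and those of (M3) with $s=\tau$ or with the premise $s\prec\tau$, strengthened as follows: for one $z\in F$, add the premise $A(z)$ and the conclusion $A(\pi z)$.
\end{description}
We keep only the finitely many axioms needed in the next proof, together with $\Lambda\prec\tau$.
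\end{definition}

Let $\Tr(\nu(\bar x))$ be the formula $\exists z\,(z\prec\tau\land z:\nu(\bar x)\land A(z))$.

\begin{lemma}\label{l:B}
$\B$ proves $U'$ when each $P_i$ is read as $\Tr(\xi_i^+)$.
\end{lemma}

\begin{proof}
Suppose $z_1<z$ have the same label $\nu(\bar x)$, that $z_1,z\prec\tau$, and that $A(z)$ holds. Then $A(z_1)$, since any other alternative in (B2) for $z_1$ contradicts (B3) for $z$.

We claim that the following are equivalent for $\bar x\le\Lambda$.
\begin{enumerate}
\item[($\alpha$)] $\Tr(\nu(\bar x))$.
\item[($\beta$)] No instance of an objection to $\nu(\bar x)$ satisfies $\theta\land\Tr(\nu')$.
\item[($\gamma$)] $A(z)$ holds for all $z\prec\tau$ with $z:\nu(\bar x)$.
\end{enumerate}
Let $z$ witness ($\alpha$), and suppose that $\theta$ holds and $z'$ witnesses $\Tr(\nu')$. By (M1) there is $z''\prec z$ with the label $\nu'$. By the first paragraph $A(\min\{z',z''\})$, contrary to (B3). So ($\alpha$) implies ($\beta$). Next, ($\beta$) implies ($\gamma$) by (B2). Finally, ($\gamma$) implies ($\alpha$) by (M1) at $\tau$.

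The equivalence of ($\alpha$) and ($\beta$) shows, by induction on the subformula $\chi$, that $\Tr(\chi^+)\leftrightarrow\chi$ and $\Tr(\chi^-)\leftrightarrow\lnot\chi$. This gives (\ref{eq:rec}), and so (U2).

For (U3), write the given formula as $\Tr(\nu(\bar x))$. In (U3a) put $s=\Lambda$. In both cases $\bar x<s$, and $s=\tau$ or $s\prec_2\tau$. By (M1) there is $z\prec\tau$ with $z:\nu(\bar x)$. If $s\prec_2\tau$, use (M2) to replace it by such a $z\prec s$. By ($\gamma$) we have $A(z)$. Apply (B4) to $z$ and $\bar x$. The head $\pi z$ witnesses $\Tr(\nu(\pi\bar x))$, and in (U3a) we also get $\pi v_0\prec_k x$.
\end{proof}

\subsection{Ordinal assignment}

We use the standard normal form for coherent logic \cite{BC,Ne}. If $\theta\to\exists\bar y\,\theta'$ follows from coherent axioms, with $\theta,\theta'$ conjunctions of atoms, then it has a \emph{proof figure} of the following kind. It is a finite tree of finite sets of atoms, with root $\theta$. At an inner node an axiom is applied whose premises belong to the node. There is one child for each disjunct, obtained by adding its atoms with fresh variables. A leaf contains either the premises of an axiom with conclusion $\bot$, or an instance of $\theta'$. In the latter case we call it \emph{open}. Such a figure is obtained primitive recursively from a first-order proof by cut-elimination. We put the closed atomic axioms of $\B$ into every node, and from now on treat constants as variables.

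Let $D_j(x)$ be the formula
\[
\exists x_0\cdots x_j<\Lambda\,\Bigl(x=x_0\land\bigwedge_{i<j}S(x_i,x_{i+1})\land N(x_j)\Bigr),
\]
with $S$ and $N$ expressed by $\Tr$. It is an existentially quantified conjunction of atoms. By Lemma \ref{l:B}, $\B$ proves
\[
\exists x\,D_0(x)\qquad\text{and}\qquad D_j(x)\to\exists x'\,(x'<x\land D_{j+1}(x')).
\]
Indeed, Robinson's arithmetic refutes $\varphi(j)$, so an $x$ satisfying $D_j$ is a nonzero natural number and has a predecessor. These proofs are primitive recursive in $j$.

Start with a figure for $\exists x\,D_0(x)$. Above each open leaf with an instance of $D_j$, attach the figure for the implication from $D_j$, with its root as the only child of the leaf. Continuing in this way gives a tree $\mathcal P$ all of whose leaves conclude $\bot$.

For a node of one of these figures, let $d$ be the height of the figure minus the distance of the node from its root. The \emph{rank} of the node is the label $(2,1,0,d)$ in the first figure, and $(2,0,x,d)$ in a figure starting from $D_j(x)$. All children of a node have the same rank. It is smaller than the rank of the node whenever the inequalities in the node are true.

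The numbers occurring in $\B$, and in ranks within distance $t$ of the root of $\mathcal P$, are bounded by a fixed primitive recursive function of $t$ and the given proofs. Choose $n\ge4$ so large that $\Phi_n(n+t)$ exceeds both this bound and $3\cdot2^t$ for all $t$. We also require that all labels in $\B$ have length at most $n$, and that $k\le n$ for each $\prec_k$ in $\B$.

\section{Reductions on finite proof figures}\label{s:red}

We describe a strategy for the hydra in $G_{m,n}$.

A \emph{state} $\sigma$ is a node of $\mathcal P$ with an assignment of heads to its variables, such that all its atoms other than the atoms $A(z)$ are true in the hydra. We write $\tau_\sigma$ for the value of $\tau$, and require all values to be $\le\tau_\sigma$. The \emph{assumptions} of $\sigma$ are the values of the $z$ with $A(z)$ in the node. The rank $\rho(\sigma)$ is the rank of the node under the assignment.

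If the axiom applied at the node is (B2), and $z$ has the value $p$, then the state also has a version \emph{waiting at $p$}. This version has the same assumptions, but its rank is that of the children. States that are not waiting are \emph{active}.

\begin{definition}
A \emph{configuration} is an object
\[
C=\bigl(\sigma,\ w,\ (p_i,C_i,z_i)_{1\le i\le k}\bigr)\qquad(k\ge0),
\]
where $\sigma$ is a state, $w,p_i,z_i$ are heads, and each $C_i$ is either empty or, recursively, a configuration. The triple $(p_i,C_i,z_i)$ is an \emph{entry at} $p_i$. It is \emph{live} if $C_i$ is not empty, and then $p_i$ is also called live. Put $l_i=1$ for a live entry and $l_i=0$ otherwise. Put $p_{k+1}=\tau_\sigma$ and $z_{k+1}=w$.

For a set $\Gamma$ of heads let $\Gamma_i=\Gamma\cup\{p_j:j<i,\ l_j=1\}$. The configuration is \emph{correct over} $\Gamma$ if the following hold.
\begin{description}
\item[(c1)] $p_1\le\dots\le p_k$, and $p_i\prec\tau_\sigma$ for $i\le k$. Also $p_i\prec z_i$ for $i\le k+1$.
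\item[(c2)] $w:\rho(\sigma)$, and $z_i:(1,p_i,l_i,z_{i+1})$ for $i\le k$.
\item[(c3)] The assumptions of $\sigma$ lie in $\Gamma_{k+1}$.
\item[(c4)] For each live entry, $p_i<p_{i+1}\prec z_i$, and all heads occurring in $C_i$ are below $z_i$.
\item[(c5)] For each live entry, the state of $C_i$ waits at $p_i$, the entries of $C_i$ are at heads above $p_i$, and $C_i$ is correct over $\Gamma_i$.
\end{description}
\end{definition}

A live entry records the guess $A(p_i)$, and $C_i$ is the position to which the hydra returns if the guess is refuted. We shall use four observations.
\begin{enumerate}
\item[(O1)] In a correct configuration $\tau_\sigma<z_{k+1}<\dots<z_1$, and $z_1$ is the largest head that occurs.
\item[(O2)] Correctness persists when $\Gamma$ is enlarged and when moves are made. If $C$ is correct over $\Gamma$, and $\pi$ is a copy of a set containing $\Gamma$ and the heads of $C$, then $\pi C$ is correct over $\pi\Gamma$.
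\item[(O3)] If $x\prec\tau_\sigma$ and $x<y\le\tau_\sigma$, then $x\prec y$.
\item[(O4)] If (M1) at $z$ produces $z'$, then every old head $x<z$ satisfies $x<z'$, and every old head $x\prec z$ satisfies $x\prec z'$.
\end{enumerate}
Observation (O1) follows from (c1), (c2) and (c4). Observation (O2) holds because correctness consists only of marks, equations, inequalities and membership in $\Gamma$. The last two follow from the laws.

\begin{lemma}\label{l:red}
Let $C$ have an active state and be correct over $\emptyset$. Let $L$ be the number of its entries, counted at all depths. With at most $3L+3$ moves the hydra obtains a configuration $C'$ which has an active state, is correct over $\emptyset$, has at most $2L+1$ entries at all depths, and contains only heads below $z_1$.
\end{lemma}

Write $\tau=\tau_\sigma$. We first give a construction used in three of the four cases.

\subsection{Lowering a configuration}

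Let $\sigma'$ be a state at a child of the node of $\sigma$, with the same values for the old variables. Let $X$ be a finite set of heads $q\prec\tau$, none of them live. For $q\in X$ let $i(q)$ be the least $i\le k+1$ with $q<p_i$. Insert live entries at the heads $q\in X$, in increasing order, placing $q$ between the old positions $i(q)-1$ and $i(q)$. The configurations $C_q$ stored there will be specified in each case.

We replace the heads $z_i$, going through the enlarged list from right to left. First (M1) at $w$ gives $w':\rho(\sigma')$. In each later step let $y$ be the head produced in the step before.
\begin{itemize}
\item For an old entry $i$, use (M1) at $z_i$ to get $z_i':(1,p_i,l_i,y)$. This is legal, since $y$ was produced at $z_{i+1}$ and so $y<z_{i+1}$.
\item For a new entry at $q$, use (M1) at $z_{i(q)}$ to get $z_q':(1,q,1,y)$. The entries of this label are below $z_{i(q)}$. The label is smaller than that of $z_{i(q)}$, since $q<p_{i(q)}$ and ranks begin with $2$.
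\end{itemize}
Call the result $C'$. Its first head $z'$ is below $z_1$.

Condition (c2) holds by construction. Consider a new entry at $q$. By (O3), both $q$ and the next head $p$ in the enlarged list are $\preceq p_{i(q)}\prec z_{i(q)}$. By (O4) both are $\prec z_q'$. Consider an old live entry $i$ which is now followed by $q$. Then $p_i<q$, since $q$ was not live, and $q\prec p_{i+1}\prec z_i$ gives $q\prec z_i'$. The other instances of (c1), (c4) and (c5) for old entries persist by (O2) and (O4).

So $C'$ is correct over $\emptyset$, with all its heads below $z_1$, provided that:
\begin{enumerate}
\item[(P1)] each assumption of $\sigma'$ is live in $C$ or belongs to $X$;
\item[(P2)] each $C_q$ satisfies (c5), and its heads are below $z_{i(q)}$ and are present before $z_q'$ is produced.
\end{enumerate}

\subsection{The four cases}

We prove Lemma \ref{l:red} by cases on the axiom applied at $\sigma$.

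\medskip
\noindent\textbf{Case 1.} The axiom belongs to (B1), or the node is an open leaf of one of the figures.

If the axiom is a sentence of a move, the hydra makes this move, and the answer provides values for the fresh variables. Every other axiom in (B1) holds in all hydras, or is a closed atom already in the node, or is an equality axiom for $A$, which adds no assumption. In particular the node cannot contain the premise $x<x$ of irreflexivity. So there is a state $\sigma'$ at a child with no new assumption. Lower $C$ with $X=\emptyset$.

\medskip
\noindent\textbf{Case 2.} The axiom is (B2), and $z$ has the value $q$.

Let $\sigma'$ be the state at the child that adds $A(z)$. If $q$ is live, lower $C$ with $X=\emptyset$. Otherwise take $X=\{q\}$; note that $q\prec\tau$ by the premise of (B2). When the lowering reaches $q$, put
\[
C_q=\bigl(\sigma\text{ waiting at }q,\ w',\ (p_i,C_i,z_i')_{i(q)\le i\le k}\bigr).
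\]
Its heads are already present and are below $z_{i(q)}$. The waiting state has rank $\rho(\sigma')$, as (c2) requires. Conditions (c1) and (c4) hold as for $C'$. Each head that is live in $C$ is either below $q$ or live in $C_q$. So (c3) and (c5) pass from $C$ to $C_q$, and $C_q$ is correct over the live heads below $q$. Thus (P1) and (P2) hold.

\medskip
\noindent\textbf{Case 3.} The axiom belongs to (B4).

Let $p$ be the value of the variable in its premise $A(z)$. By (c3), $p$ is live. Let $s$ be the first argument of the twin in the case of (M3), and the value of $\Lambda$ in the case of (M2). Then $p<s\preceq\tau$. Let $I$ be the set of live entries $i$ with $p_i\le p$.

We first bring the stored configurations below $s$. For $i\in I$ put $r_i=\min\{p_{i+1},s\}$. Then $p_i<r_i$. By (O3) and (c4), $r_i\preceq p_{i+1}\prec z_i$. Apply (M2) to $r_i\prec z_i$ and to the heads of $C_i$ together with $p_1,\dots,p_i$. The copy fixes $p_1,\dots,p_i$. By (O2) it gives a configuration $\tilde C_i$ which lies below $s$ and satisfies (c5) in place of $C_i$.

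Now make the move described by the axiom, enlarging its set $F$ by the $p_i$ and the heads of the $\tilde C_i$, for $i\in I$. Let $\pi$ be the answer. It provides the values of the fresh variables, and so a state $\sigma'$ whose only possible new assumption is $\pi p$.

For $i\in I$ we have $p_i\prec s$ by (O3). In the case of (M3) this gives $\pi p_i\prec s$. In the case of (M2), whose index is at least $2$, it gives $\pi p_i\prec x\prec s$. Hence $\pi p_i\prec\tau$ in both cases.

Let $X$ consist of those $\pi p_i$, $i\in I$, which are not live, and put $C_{\pi p_i}=\pi\tilde C_i$. Then (P1) holds. By (O2), $\pi\tilde C_i$ has a state waiting at $\pi p_i$, has its entries above $\pi p_i$, and is correct over $\{\pi p_j:j\in I,\ j<i\}$. The heads in this set are below $\pi p_i$ and are live in $C'$. All heads of $\pi\tilde C_i$ are below $s<w$. So (P2) holds, and we lower $C$.

\medskip
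\noindent\textbf{Case 4.} The axiom is (B3).

By (c3), the values of $z$ and $z'$ are the heads $p_i$ and $p_j$ of live entries, where $j<i$. The state $\sigma_0$ of $C_i$ waits at $p_i$. Since $p_i$ has only one label, the instance of (B2) at $\sigma_0$ concerns the same $\nu(\bar x)$ as the present instance of (B3). The latter supplies an objection with $\theta$ true and $p_j:\nu'$. Moreover $p_j\prec p_i$ by (O3). So we obtain an active state $\sigma_1$ at the child of $\sigma_0$ for this objection. Its only possible new assumption is $p_j\in\Gamma_i$, and $\rho(\sigma_1)=\rho(\sigma_0)$.

Let $w_0$ be the second component of $C_i$, and let $y$ be the largest head in $C_i$. By (c4), $y<z_i$. Use (M1) at $z_i$ to get $z_i':(1,p_i,0,y)$. This is legal because $l_i=1$. Then, for $h=i-1,\dots,1$, use (M1) at $z_h$ to get $z_h':(1,p_h,l_h,z_{h+1}')$.

Let $C'$ have the state $\sigma_1$, the head $w_0$, and the entries
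\[
(p_h,C_h,z_h')_{h<i},\qquad(p_i,\emptyset,z_i'),\qquad\text{followed by the entries of }C_i .
\]
For $h\le i$ we have $p_h\preceq p_i\prec\tau_{\sigma_0}$, by (O3) and the premise of (B2) at $\sigma_0$. This and (O4) give (c1). The remaining conditions for the first $i$ entries follow from those for $C$, by the construction and (O4). For the later entries and for $\sigma_1$ they follow from the correctness of $C_i$ over $\Gamma_i$. All heads of $C'$ are at most $z_1'<z_1$.

\medskip
In each case $C'$ has at most $2L+1$ entries at all depths. At most $L+1$ moves are made before the heads $z'$ are produced, and at most $2L+2$ moves produce them. This proves Lemma \ref{l:red}.\hfill$\Box$

\subsection{The strategy of the hydra}

Let $\sigma$ be the root of $\mathcal P$, with the constants denoting the heads of the initial hydra. In round $1$ the hydra uses (M1) at $w$ to get $w':\rho(\sigma)$. The configuration $(\sigma,w')$, with no entries, is correct over $\emptyset$, and it survives the removal of $w$.

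In each later round the hydra applies Lemma \ref{l:red}. The head that Hercules removes is at least the old $z_1$. So the new configuration survives, with all the marks among its heads.

After $t$ rounds there are fewer than $2^t$ entries at all depths, and every state that occurs is within distance $t$ of the root of $\mathcal P$. By the choice of $n$, the number of moves and the numbers named in them are permitted in $G_{m,n}$. Hence either Hercules is at some point unable to answer, or the hydra is never empty. In neither case does he win.

We have shown in PA that $(\mathrm H)_m$ implies the 1-consistency of $T_m$. Together with section \ref{s:ord} this proves Theorem \ref{th:main}.2. Theorem \ref{th:main}.3 follows by G\"odel's second incompleteness theorem.

\end{document}
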